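\documentclass[letterpaper,10pt]{article}

\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fb}{\overline{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Proof of the $3/2$ Dichotomy\\ for Sampling Barrier-Crossing Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a random walk with negative drift whose steps have a regularly varying
right tail of index $\alpha$. Dieker and Lagos showed that the Blanchet-Glynn
change of measure, suitably translated, is a direct proposal for sampling
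barrier-crossing paths when $1<\alpha<3/2$, and that it never is when
$3/2<\alpha<2$. We give a short proof under the same assumptions. It rests on an
exact identity, obtained by exchanging two independent steps, which reduces the
second-order tail analysis to one application of dominated convergence. The limit
is $2\alpha-3$ times a positive number.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A long wait in a queue and the ruin of an insurer can both be modeled by a random
walk that crosses a high barrier against its drift. To simulate such a crossing
exactly, one usually draws paths from a proposal measure and accepts or rejects
them according to their likelihood ratio.

For heavy-tailed steps, a natural proposal is the measure of Blanchet and
Glynn~\cite{BG}. Dieker and Lagos~\cite{DL} asked whether it is \emph{direct},
meaning roughly that it makes every crossing event more likely. For regularly
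varying steps with tail index $\alpha\in(1,2)$, they found that the answer
switches from yes to no at $\alpha=3/2$.

\paragraph{Main contributions.}
We give a simpler proof of their main result, \cite[Theorem~1]{DL}. The difficulty
is to find the sign, for large $t$, of
\begin{equation}\label{eq:difference}
\PP(X+Z>t)-\PP(Z>t),
\end{equation}
where $X$ is a step and $Z$ is an independent variable with the residual life
distribution of $X$. When~\eqref{eq:difference} is expanded, its terms of order
$\PP(X>t)$ cancel, so the sign is decided at a smaller order.

Our main observation is that this cancellation can be done exactly. A symmetry
argument expresses~\eqref{eq:difference} through the expectation of one fixed
function over the event $\{X>t/2\}$, with no error terms. On that event the
density of $X$ is asymptotically a power, and the limit can be taken under the
integral sign. Differentiating one elementary function then exhibits the factor
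$2\alpha-3$.

We also shorten the passage from the sign of~\eqref{eq:difference} to the sampling
statement. Apart from basic measure theory, the proof uses only Karamata's Theorem
and the Uniform Convergence Theorem.

\paragraph{Related literature.}
The closest work is~\cite{DL}, which contains the only earlier proof that we know.
The theorem, the reduction to the sign of~\eqref{eq:difference}, and the order of
magnitude of that difference are all due to its authors. So is the idea of
disproving directness with paths that linger where the difference is positive.

Blanchet and Glynn~\cite[Proposition~3]{BG} had shown that the difference is
$o(\PP(X>t))$. Denisov and Wachtel~\cite{DW} build sub- and supermartingales from
closely related truncated integrated tails. Omey and Willekens~\cite{OW} and
Geluk~\cite{Geluk} study second-order tails of sums of iid positive variables with
tail index $\beta\in(0,1)$. There the second-order constant vanishes at
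$\beta=1/2$. This is the analogue of the present threshold, since $Z$ has tail
index $\alpha-1$. Splitting a convolution at half the level, as we do, is a
classical device; see for instance~\cite{BGO}. We use none of the results of these
papers.

\paragraph{Outline.}
Section~\ref{sec:preliminaries} fixes the setting. Section~\ref{sec:main} states
the dichotomy and derives it from a sign criterion and a limit theorem.
Section~\ref{sec:comparison} compares our argument with the original one. The
limit theorem is proved in Section~\ref{sec:proof} and the criterion in
Appendix~\ref{app:criterion}.

\paragraph{Notation.}
We put $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$, and $\EE[Y;B]$ stands for
$\EE[Y\mathbf{1}_B]$. Expectations are always taken under the original measure
$\PP$. The symbols $\sim$ and $o(\cdot)$ refer to limits at $+\infty$. A
measurable, eventually positive function $g$ is \emph{regularly varying with
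exponent $\gamma$} if $g(ru)/g(r)\to u^\gamma$ as $r\to\infty$ for each $u>0$.

\section{Preliminaries}\label{sec:preliminaries}

This section recalls the two objects that appear in the theorem, and the two facts
on regular variation that we need.

\paragraph{General setting.}
Let $X_1,X_2,\ldots$ be independent copies of an integrable random variable $X$
such that
\[
\mu:=-\EE X>0, \qquad \Fb(t):=\PP(X>t)>0 \quad\text{for all } t\in\R.
\]
The walk $S_n:=X_1+\cdots+X_n$ starts at $S_0=0$. Its transition kernel is
$\mathsf{P}$ and its natural filtration is $(\mathcal{F}_n)$. For a barrier
$b\ge0$, let $\tau_b:=\inf\{n\ge0:S_n>b\}$.

\subsection{Direct proposals}

\begin{definition}[Dieker and Lagos~\cite{DL}]\label{def:direct}
Let $\QQ$ be the law of a Markov chain started at $0$ whose kernel $\mathsf{Q}$
satisfies $\mathsf{P}(y,\cdot)\ll\mathsf{Q}(y,\cdot)$ for each $y$. Then $\QQ$ is a
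\emph{direct proposal} for sampling from $\PP(\,\cdot\mid\tau_b<\infty)$, or
\emph{direct} for short, if $\QQ(B)\ge\PP(B)$ for every
$B\in\mathcal{F}_{\tau_b}$ contained in $\{\tau_b<\infty\}$, with strict
inequality for at least one such $B$.
\end{definition}

\subsection{The Blanchet-Glynn change of measure}

For $t\in\R$ define
\begin{align*}
I(t)&:=\EE(X-t)^+=\int_t^\infty\Fb(s)\,\dd s,\\
G(t)&:=\min\{1,\,I(t)/\mu\},\\
H(t)&:=\EE\,G(t-X).
\end{align*}
These functions are continuous, positive and nonincreasing. The residual life
variable $Z$ is defined by $\PP(Z>t)=G(t)$ and taken independent of $X$. Hence
$H(t)=\PP(X+Z>t)$, and the difference~\eqref{eq:difference} is $H(t)-G(t)$.

Given a translation parameter $c\in\R$, the Blanchet-Glynn measure $\QQ^{b,c}$ is
the law of the chain started at $0$ with kernel
\begin{equation}\label{eq:kernel}
\mathsf{Q}^{b,c}(y,\dd z):=\mathsf{P}(y,\dd z)\,\frac{G(b+c-z)}{H(b+c-y)}.
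\end{equation}
In the notation of~\cite{DL}, $v(x)=G(-x)$ and $w(x)=H(-x)$. Because $G>0$, the
absolute continuity required in Definition~\ref{def:direct} holds.

\subsection{Two facts on regular variation}

Let $g$ be regularly varying with exponent $\gamma$.
\begin{itemize}
\item[(R1)] \emph{Karamata's Theorem}~\cite[Proposition~1.5.10]{BGT}.
If $\gamma<-1$, then $t\,g(t)\sim(-\gamma-1)\int_t^\infty g(s)\,\dd s$.
\item[(R2)] \emph{Uniform Convergence Theorem}~\cite[Theorem~1.5.2]{BGT}.
If $\gamma<0$, then $g(ru)/g(r)\to u^\gamma$ uniformly in $u\ge1$. If $\gamma>0$
and $g$ is bounded on each interval $(0,T]$, then the convergence is uniform in
$u\in(0,1]$.
\end{itemize}

\section{Main result: the threshold $3/2$}\label{sec:main}

We now state the dichotomy and the two results from which it follows. The
hypotheses are those of~\cite{DL}.

\paragraph{Assumptions:}
\begin{itemize}
\item[(A1)] \emph{$\Fb$ is regularly varying with exponent $-\alpha$, where
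$\alpha>1$.}
\item[(A2)] \emph{For some function $h$ with $h(t)\to\infty$ and $h(t)=o(t)$, we
have $\int_{h(t)}^\infty\PP(X^->s)\,\dd s=o(t\Fb(t))$.}
\item[(A3)] \emph{$X$ has a continuous density $f$, regularly varying with
exponent $-\alpha-1$.}
\end{itemize}

\begin{theorem}[Dieker and Lagos~\cite{DL}]\label{thm:main}
Assume (A1)--(A3).
\begin{enumerate}
\item If $1<\alpha<3/2$, then for every sufficiently large $c$ the measure
$\QQ^{b,c}$ is direct for all $b\ge0$.
\item If $3/2<\alpha<2$, then $\QQ^{b,c}$ is not direct for any $b\ge0$ and
$c\in\R$.
\end{enumerate}
\end{theorem}

As in the original theorem, nothing is asserted for $\alpha=3/2$ or $\alpha\ge2$.

\paragraph{Proof elements.}
The first element ties directness to the sign of $H-G$. It is proved in
Appendix~\ref{app:criterion}.

\begin{proposition}\label{prop:criterion}
\leavevmode
\begin{enumerate}
\item If $H(t)<G(t)$ for all $t\ge c$, then $\QQ^{b,c}$ is direct for all $b\ge0$.
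\item If $H(t)>G(t)$ for all large $t$ and the support of $X$ contains a half-line
$[x_0,\infty)$, then $\QQ^{b,c}$ is not direct for any $b\ge0$ and $c\in\R$.
\end{enumerate}
\end{proposition}

The second element, proved in Section~\ref{sec:proof}, determines that sign.

\begin{theorem}\label{thm:limit}
Assume (A1)--(A3) with $1<\alpha<2$. Then
\[
\lim_{r\to\infty}\frac{H(2r)-G(2r)}{\Fb(r)\,G(r)}
=(2\alpha-3)\int_1^2[x(2-x)]^{1-\alpha}\,\dd x .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integral in Theorem~\ref{thm:limit} is finite and positive. So for
$\alpha\ne3/2$ and all large $t$, the difference $H(t)-G(t)$ is nonzero and has
the sign of $2\alpha-3$. By (A3) the density $f$ is eventually positive, so the
support of $X$ contains a half-line. Now apply Proposition~\ref{prop:criterion}.
\end{proof}

\section{The two proofs: a comparison}\label{sec:comparison}

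In this section we indicate which steps of the original argument are no longer
needed.

\paragraph{Review.}
In~\cite{DL} the difference~\eqref{eq:difference} is cut at the moving level $h(t)$
into two main terms and two error terms. The main terms are handled with a second
cutoff $\delta t$, a mean value estimate, and an iterated limit in $t$ and
$\delta$. Each error term has its own estimate. The sign of the resulting constant
is found by monotonicity in $\alpha$ and evaluation at $3/2$. Failure of
directness is then deduced in two cases, according to the starting point, using
paths made of very small steps. That deduction assumes $\PP(|X|\le\delta)>0$ for
all $\delta>0$, a condition that is not part of (A1)--(A3).

\paragraph{Comparison.}
Our identity has neither moving cutoff, and both tails of $X$ are handled by the
same integrand. There is therefore one limit to take and no error term to
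estimate. The threshold appears as a factor of that limit. For the failure of
directness we repeat a single loop of fixed steps. This requires no case
distinction and no mass near the origin.

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:proof}

The proof has three steps. Lemma~\ref{lem:identity} is the exact identity,
Lemma~\ref{lem:limit} passes to the limit in it, and Lemma~\ref{lem:constant}
evaluates the result. The first two involve the continuous function
\[
m(s):=G(s)+\frac{I(s)-s^-}{\mu},\qquad s\in\R.
\]

\begin{lemma}\label{lem:identity}
If $r\ge0$ and $I(r)\le\mu$, then
\[
H(2r)-G(2r)=\EE[\,m(2r-X);\,X>r\,]-2\Fb(r)\,G(r).
\]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$ and put $W:=(X+X'-2r)^+$, so that
$\EE[W\mid X]=I(2r-X)$. Note that $\mu G=I$ on $[r,\infty)$, and that $W=0$ unless
$X>r$ or $X'>r$. Therefore
\begin{align*}
\mu\,\EE[\,G(2r-X);\,X\le r\,]
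&=\EE[\,W;\,X\le r\,]\\
&=\EE[\,W;\,X'>r\,]-\EE[\,W;\,X>r,\,X'>r\,]\\
&=\EE[\,I(2r-X);\,X>r\,]-2\Fb(r)\,I(r).
\end{align*}
In the last line we exchanged $X$ and $X'$ in the first term, and used
$W=(X-r)+(X'-r)$ in the second. Since $r\ge0$, we also have
\[
\mu\,G(2r)=\EE(X-2r)^+=\EE[\,(2r-X)^-;\,X>r\,].
\]
Subtract the second display from the first, divide by $\mu$, and add
$\EE[G(2r-X);X>r]$ to both sides.
\end{proof}

\begin{lemma}\label{lem:limit}
Assume (A1)--(A3) with $1<\alpha<2$. Then
\[
\lim_{r\to\infty}\frac{\EE[\,m(2r-X);\,X>r\,]}{\Fb(r)\,G(r)}
=2\alpha\int_1^2x^{-\alpha-1}(2-x)^{1-\alpha}\,\dd x .
\]
\end{lemma}

\begin{proof}
By (R1), $sf(s)\sim\alpha\Fb(s)$ and $s\Fb(s)\sim(\alpha-1)\mu G(s)$. In
particular, $G$ is regularly varying with exponent $1-\alpha$.

We first read off the two tails of $m$. For large $s$ we have $I(s)=\mu G(s)$,
$G(-s)=1$ and $h(s)\le s$. Also $I(-s)=s-\mu+\EE(X+s)^-$. Hence, for large $s$,
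\begin{equation}\label{eq:tails}
m(s)=2G(s),\qquad
m(-s)=\frac1\mu\int_s^\infty\PP(X^->y)\,\dd y=o(G(s)),
\end{equation}
where the last step is (A2). As $m$ and $G$ are continuous and $G>0$, there is a
constant $C$ such that $|m(s)|\le C\,G(|s|)$ for all $s\in\R$.

The ratio in the statement equals
\[
\int_1^\infty\frac{m(r(2-x))}{G(r)}\cdot\frac{r f(rx)}{\Fb(r)}\,\dd x .
\]
As $r\to\infty$, the second factor tends to $\alpha x^{-\alpha-1}$.
By~\eqref{eq:tails}, the first factor tends to $2(2-x)^{1-\alpha}$ if $x<2$, and
to $0$ if $x>2$.

It remains to dominate the integrand. Apply (R2) to $s^2f(s)$, whose exponent is
$1-\alpha<0$, and to $s^{\alpha/2}G(s)$, whose exponent is $1-\alpha/2>0$. For all
large $r$ this gives
\[
\frac{f(rx)}{f(r)}\le2x^{-2}\quad(x\ge1),\qquad
\frac{G(ru)}{G(r)}\le2u^{-\alpha/2}\quad(0<u\le1).
\]
Moreover $G(ru)\le G(r)$ for $u\ge1$, and $rf(r)\le2\Fb(r)$ for large $r$. The
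integrand is thus bounded in absolute value by
$8C\,x^{-2}\bigl(1+|2-x|^{-\alpha/2}\bigr)$. This is integrable on $(1,\infty)$
because $\alpha<2$, so dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:constant}
For $1<\alpha<2$,
\[
2\alpha\int_1^2x^{-\alpha-1}(2-x)^{1-\alpha}\,\dd x-2
=(2\alpha-3)\int_1^2[x(2-x)]^{1-\alpha}\,\dd x .
\]
\end{lemma}

\begin{proof}
The function $\psi(x):=(1+x)\,x^{-\alpha}(2-x)^{2-\alpha}$ is continuous on
$[1,2]$, with $\psi(1)=2$ and $\psi(2)=0$. On $(1,2)$ its derivative is
\[
\psi'(x)=\bigl[(2\alpha-3)x^2-2\alpha\bigr]\,x^{-\alpha-1}(2-x)^{1-\alpha}.
\]
Integrate from $1$ to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Lemma~\ref{lem:identity} applies for all large $r$. Divide its identity by
$\Fb(r)G(r)$ and let $r\to\infty$. By Lemma~\ref{lem:limit}, the limit is the
left-hand side in Lemma~\ref{lem:constant}.
\end{proof}

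\appendix

\section{Proof of Proposition~\ref{prop:criterion}}\label{app:criterion}

\begin{proof}
Write $a:=b+c$ and $\rho:=G/H$. By~\eqref{eq:kernel}, the density of $\QQ^{b,c}$
with respect to $\PP$ on $\mathcal{F}_n$ is
\[
\Lambda_n:=\prod_{k=0}^{n-1}\frac{G(a-S_{k+1})}{H(a-S_k)}
=\frac{G(a-S_n)}{G(a)}\prod_{k=0}^{n-1}\rho(a-S_k).
\]
Summing over the values of $\tau_b$ gives $\QQ^{b,c}(B)=\EE[\Lambda_{\tau_b};B]$
for every $B\in\mathcal{F}_{\tau_b}$ contained in $\{\tau_b<\infty\}$.

(i) On $\{\tau_b=n\}$ we have $n\ge1$, and $a-S_k\ge c$ for $k<n$. So every factor
$\rho(a-S_k)$ exceeds $1$. Also $G(a-S_n)\ge G(a)$, because $S_n>0$. Thus
$\Lambda_{\tau_b}>1$ on $\{\tau_b<\infty\}$. It follows that
$\QQ^{b,c}(B)\ge\PP(B)$ for all $B$ as above. The inequality is strict for
$B=\{\tau_b=1\}$, which has probability $\Fb(b)>0$.

(ii) Fix $b\ge0$ and $c\in\R$. Since $\EE X<0$, the support of $X$ contains a
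point $-d<0$. Choose an integer $\ell\ge1$ so large that $\ell d\ge x_0$ and
$\rho<1$ on $[a+\ell d,\infty)$. Consider the following path, all of whose steps
lie in the support of $X$.
\begin{itemize}
\item Descend to $-\ell d$ by $\ell$ steps of size $-d$.
\item Repeat $j$ times the loop made of $\ell$ steps of size $-d$ and one step of
size $\ell d$.
\item Jump from $-\ell d$ to $b+1$.
\end{itemize}
Let $n$ be the total number of steps. Each loop contributes to $\Lambda_n$ the
factor $\theta:=\prod_{k=\ell}^{2\ell}\rho(a+kd)<1$, and the remaining factors do
not depend on $j$. We may therefore fix $j$ so that $\Lambda_n<1$ along this path.
The step vector of the path then satisfies the conditions that define the event
\[
B:=\{S_k<b\text{ for }1\le k<n,\ \ S_n>b,\ \ \Lambda_n<1\}.
\]
By continuity of $G$ and $H$, these conditions describe an open set of step
vectors in $\R^n$. That set meets the support of $(X_1,\ldots,X_n)$, so
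$\PP(B)>0$. Since $B\in\mathcal{F}_n$ and $B\subseteq\{\tau_b=n\}$, we have
$B\in\mathcal{F}_{\tau_b}$ and $\QQ^{b,c}(B)=\EE[\Lambda_n;B]<\PP(B)$. Hence
$\QQ^{b,c}$ is not direct.
\end{proof}

\end{document}
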